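\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\hk}{\hat{\mathbf{k}}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\Tr}{\operatorname{Tr}}
\begin{document}

\title{The Gr\"uneisen Parameter at High Densities:\\
Exact Asymptotics and a Corrected Analytic Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the high-density expansion of the Gr\"uneisen parameter from the
phonon spectrum of a crystal, both in fully nonlinear Thomas--Fermi theory and
with Lindhard screening. For the $n$th frequency moment,
$\gamma=1/2+\alpha_n\kappa^2+\beta_n\kappa^3+O(\kappa^4)$, where
$\kappa\propto V^{1/6}$ is the screening parameter and $\beta_n$ is found in
closed form. The high-temperature parameter has $\beta_0=-1/54$ for both lattices
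and all elements. The $V^{1/2}$ term is absent only for the moment that enters
the Lindemann criterion, and in Thomas--Fermi theory that moment has a universal
$V\ln V$ term. Thus $\gamma$ is not an analytic function of $V^{1/3}$, contrary
to the assumption of the Burakovsky--Preston model. The fitted coefficient
$\gamma_1$ of that model becomes calculable: for the Debye parameter of the bcc
Thomas--Fermi crystal it lies between $0.127$ and $0.170$ times $(AZ)^{1/3}$.
We compare this with the values fitted for 20 elements, and give a two-parameter
model with the correct asymptotic form.
\end{abstract}

\section*{Introduction}

The volume dependence of a phonon spectrum can be condensed into a Gr\"uneisen
parameter in several ways. Let $\langle\cdots\rangle$ denote the average over
the three branches and the Brillouin zone. Following Barron \cite{Barron}, define
\begin{equation}
\Omega_n=\langle\omega^n\rangle^{1/n},\qquad
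\gamma^{(n)}=\frac{d\ln\Omega_n}{d\ln\rho},\qquad n>-3,
\end{equation}
with $\Omega_0=\exp\langle\ln\omega\rangle$, and let $\Omega_{-3}$ be the Debye
frequency. Then $\gamma^{(-3)}$ and $\gamma^{(0)}$ are the low- and
high-temperature limits of the thermodynamic Gr\"uneisen parameter of the lattice,
and $\gamma^{(2)}$ belongs to the Einstein frequency. The classical mean-square
displacement is proportional to $T\langle\omega^{-2}\rangle$, so the
Lindemann--Gilvarry law \cite{Gilvarry} reads
\begin{equation}
\frac{d\ln T_m}{d\ln\rho}=2\gamma^{(-2)}-\frac23 . \label{lind}
\end{equation}

Under extreme compression all frequencies scale with the ion plasma frequency,
and $\gamma\to1/2$; Kopyshev \cite{Kopyshev} obtained this limit in the
Thomas--Fermi (TF) approximation. Burakovsky and Preston \cite{BP} joined it to
low-pressure data with the model
\begin{equation}
\gamma(\rho)=\frac12+\frac{\gamma_1}{\rho^{1/3}}+\frac{\gamma_2}{\rho^{q}},
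\qquad q>1, \label{BP}
\end{equation}
which was later carried over to the shear modulus \cite{BGP,BPW}. The model
makes no distinction among the $\gamma^{(n)}$. It assumes that $\gamma$ is
analytic in $V^{1/3}$ with a nonzero linear term, and all three of its constants
are fitted.

The phonons of a linearly screened Coulomb crystal have been studied separately,
mainly for dense stars and dusty plasmas. The dynamical matrix is known
\cite{PH,Baiko02}, some of its moments have been computed numerically
\cite{HFD,Koz18,Koz19}, and so have the screening corrections to the elastic
constants \cite{Baiko15,Koz22,Chugunov}. Khrapak \cite{Khrapak} discussed the
Gr\"uneisen parameter of Yukawa systems. Nonlinear screening has been treated
numerically in a magnetic TF model \cite{Engstrom}. We know of no derivation of
the form in which the $\gamma^{(n)}$ approach $1/2$, and we give one here.

\section*{The high-density form of $\gamma(\rho)$}

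Consider nuclei of charge $Ze$, mass $M$ and mass number $A$ on a bcc or fcc
lattice, in the harmonic and adiabatic approximations. As in Ref.~\cite{BP}, the
electrons are degenerate and nonrelativistic. We measure lengths in units of the
Wigner--Seitz radius $a$, and frequencies in units of
$\omega_p=(3Z^2e^2/Ma^3)^{1/2}\propto\rho^{1/2}$. The cell has volume $4\pi/3$
and the Brillouin zone has volume $6\pi^2$. The expansion parameter is
\begin{equation}
\eps=\kappa^2=(k_{\rm TF}a)^2
=\frac4\pi\Bigl(\frac{9\pi Z}{4}\Bigr)^{1/3}\frac{a}{a_B}
=3.392\Bigl(\frac{AZ}{\rho}\Bigr)^{1/3}, \label{eps}
\end{equation}
with $\rho$ in g/cc. Hence
\begin{equation}
\gamma^{(n)}=\frac12-\frac{\eps}{3}\,\frac{d}{d\eps}\ln\frac{\Omega_n}{\omega_p}.
\label{geps}
\end{equation}

We treat two descriptions of the electrons. In the \emph{linear model} the
dielectric function is $1+\eps f(k)/k^2$, and the dynamical matrix is the Ewald
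sum \cite{PH,Baiko02}
\begin{equation}
D(\bk)=\sum_{\bG}\frac{(\bk+\bG)(\bk+\bG)^{\top}}{|\bk+\bG|^2+\eps f(|\bk+\bG|)}
-\sum_{\bG\ne0}\frac{\bG\bG^{\top}}{G^2+\eps f(G)} . \label{Dlin}
\end{equation}
Here $f$ is either 1 (the Yukawa crystal) or the Lindhard function,
\[
f(k)=\frac12+\frac{1-x^2}{4x}\ln\Bigl|\frac{1+x}{1-x}\Bigr|,\qquad
x=\frac{k}{2k_F},\qquad k_F=\Bigl(\frac{9\pi Z}{4}\Bigr)^{1/3},
\]
which in our units does not depend on density.

In the \emph{TF model} \cite{LS} nothing is linearized. The potential $U$, in
units of $Ze/a$, satisfies
\begin{equation}
-\Delta U=4\pi\sum_{\bR}\delta(\br-\bR)-3(1+\sigma U)^{3/2},\qquad
\sigma=\frac{2\eps}{9}, \label{TF}
\end{equation}
where $1+\sigma U$ is the local Fermi energy divided by that of the uniform gas.
This is not a uniformly small perturbation of the Yukawa problem, because
$\sigma U$ diverges at the nuclei.

Let $D_0$ be the matrix (\ref{Dlin}) at $\eps=0$, let $D_1$ be its
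$\eps$-derivative there, and let $u_n$ be the value of $\langle\omega^n\rangle$
at $\eps=0$ (so $u_0=1$). We assume that the unscreened lattice is stable:
\begin{equation}
D_0(\bk)\ge c\,k^2\quad\text{throughout the zone, for some } c>0. \label{stab}
\end{equation}
This is a well-established numerical fact for both lattices \cite{BPY,Koz18}.
Our results are as follows.

\medskip\noindent
(i) \emph{In both models the crystal is stable for small $\kappa$, and for every
$n\ge-3$}
\begin{equation}
\gamma^{(n)}=\frac12+\alpha_n\kappa^2+\beta_n\kappa^3+O(\kappa^4). \label{main}
\end{equation}
\emph{For $n>-3$,}
\begin{equation}
\alpha_n=-\frac{1}{18u_n}\int\frac{d^3k}{6\pi^2}\Tr\bigl(D_0^{n/2-1}D_1\bigr),
\qquad
\beta_n=-\frac{\Gamma\bigl(\frac{n+3}{2}\bigr)}
{27\sqrt\pi\;\Gamma\bigl(1+\frac n2\bigr)\,u_n}. \label{coef}
\end{equation}
\emph{For the Debye parameter,}
\begin{equation}
\alpha_{-3}=\frac{J_1}{9J_0},\qquad \beta_{-3}=\frac{1}{6J_0}, \label{coefD}
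\end{equation}
\emph{where $J_0+J_1\eps+O(\eps^2)$ is the directional average of
$c_1^{-3}+c_2^{-3}$, and $c_1,c_2$ are the transverse sound velocities. The
coefficients $\alpha_n$ of the TF model equal those of the linear model with
$f=1$.}

\medskip\noindent
(ii) \emph{In the linear model, $\gamma^{(-2)}$ is an analytic function of
$\kappa^2$ at $\kappa=0$.}

\medskip\noindent
(iii) \emph{In the TF model there is a constant $\alpha'$ such that}
\begin{equation}
\gamma^{(-2)}=\frac12+\alpha_{-2}\kappa^2+\alpha'\kappa^4
+\frac{\kappa^6\ln\kappa}{243}+O(\kappa^6). \label{log}
\end{equation}

Note that $\kappa^3\propto V^{1/2}$ and that $\beta_n$ vanishes only at $n=-2$.
In the linear model, therefore, $\gamma^{(n)}$ is analytic in $V^{1/3}$ if and
only if $n=-2$. In the TF model it is analytic for no $n$. The coefficient
$\beta_n$ is the same in both models and does not depend on $Z$. For the
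high-temperature parameter it does not depend on the lattice either:
\begin{equation}
\gamma^{(0)}=\frac12+\alpha_0\kappa^2-\frac{\kappa^3}{54}+O(\kappa^4).
\label{high}
\end{equation}

\section*{Asymptotic $\gamma(\rho)$ from the dynamical matrix}

We first bring both dynamical matrices to a common form. We then separate the
longitudinal branch and average over the zone.

Throughout, $\eps$ is allowed to be complex, with $|\arg\eps|<\pi/4$ and
$|\eps|$ small. All quantities are analytic in this sector, and all estimates
are uniform in $\eps$ and $\bk$. By Cauchy's inequality, applying $\eps\,d/d\eps$
to a remainder $O(\eps^m)$ gives $O(\eps^m)$ on the positive axis. The
expansions below may therefore be inserted in Eq.~(\ref{geps}).

\paragraph{The linear model.}
Separating the term $\bG=0$ in Eq.~(\ref{Dlin}) gives
\begin{equation}
D=X+\frac{\bk\bk^{\top}}{k^2+\eps f(k)},\qquad
X=X_0-\eps\sum_{\bG\ne0}\bigl[E(\bk+\bG)-E(\bG)\bigr], \label{Xlin}
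\end{equation}
where $E(\mathbf p)=f(p)\,\mathbf p\mathbf p^{\top}/[p^2(p^2+\eps f(p))]$. The
Coulomb part $X_0=D_0-\hk\hk^{\top}$ is smooth and even, and it vanishes at
$\bk=0$. When $\bG$ is paired with $-\bG$, the terms with large $G$ are
$O(k^2/G^4)$, so the sum converges.

The Lindhard function is bounded, and it is smooth except at $2k_F$. No
reciprocal vector has this length. Indeed, with $N_c$ atoms in the cubic cell,
$G=2k_F$ would require $\pi m^{3/2}=3ZN_c$ for an integer $m$, whereas $\pi^2$
is irrational. Thus $X$ is smooth and even near $\bk=0$. It is analytic in
$\eps$ in a full disk about the origin, and $X=O(k^2)$ there. We write $X^Y$ for
this matrix when $f=1$.

\paragraph{The Thomas--Fermi potential.}
Let $r$ be the distance to the nearest site. A bar denotes the cell average, and
$*$ denotes convolution over the cell. Put
\[
Y=3\sum_{\bG\neq0}\frac{e^{i\bG\cdot\br}}{G^2+\eps},\qquad g=Y|_{\eps=0}.
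\]
Then $(-\Delta+\eps)Y=4\pi\sum\delta(\br-\bR)-3$, and we have $g=1/r+O(1)$,
$\bar g=0$ and $Y=g+O(\eps)$. With $U=Y+\varphi$, Eq.~(\ref{TF}) becomes
\begin{equation}
\varphi=-\frac{\overline N}{\eps}-\frac{Y*N}{4\pi},\qquad
N=3\Bigl[(1+\sigma U)^{3/2}-1-\tfrac32\sigma U\Bigr]. \label{fix}
\end{equation}
If $\sup|\varphi|\le1$, then ${\rm Re}\,(1+\sigma U)\ge1/2$, and
\[
|N|\le C\min\Bigl(\frac{|\eps|^2}{r^2},\frac{|\eps|^{3/2}}{r^{3/2}}\Bigr),
\qquad
\Bigl|\frac{\partial N}{\partial U}\Bigr|\le C\,\frac{|\eps|^2}{r}.
\]
The right side of the equation for $\varphi$ is therefore $O(\eps)$, and its
Lipschitz constant in the supremum norm is $O(\eps)$. Iteration converges to a
solution $\varphi=O(\eps)$ that is analytic in $\eps$ and has the symmetry of
the lattice. For $\eps>0$ this is the TF potential, which is unique because the
nonlinearity is monotone.

We need two consequences. The first concerns the local screening coefficient
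$W=\eps(1+\sigma U)^{1/2}$. Since $U=g+O(\eps)$,
\begin{equation}
w\equiv W-\eps=\frac{\eps^2}{9}\,g+O(\eps^3/r^2),\qquad \bar w=O(\eps^3).
\label{W}
\end{equation}

The second concerns the field away from the nuclei. Write $N=\eps^2g^2/18+N_3$.
Taylor's formula gives $N_3=O(\eps^2/r^2)$ for $r<|\eps|$, and
\[
N_3=-\frac{3\sigma^3}{16\,r^3}
+O\Bigl(\frac{|\eps|^3}{r^2}+\frac{|\eps|^4}{r^4}\Bigr)
\qquad\text{for } r>|\eps|.
\]
Integrate $N_3$ against a function that is smooth near the nucleus. The $r^{-3}$
term gives a logarithm times the value of the function at the nucleus, and
everything else is $O(\eps^3)$. To this accuracy $N_3$ acts as
$-4\pi\ell\,\delta(\br)$, where
\begin{equation}
\ell=\frac{3\sigma^3}{16}\ln\frac1\eps=\frac{\eps^3}{486}\ln\frac1\eps .
\end{equation}
Equation (\ref{fix}) now shows that, at distances from the nuclei bounded away
from zero,
\begin{equation}
\nabla U=(1+\ell)\bigl[\nabla Y+\eps^2\nabla\varphi_2+O(\eps^3)\bigr],\qquad
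\varphi_2=-\frac{g*g^2}{72\pi}. \label{field}
\end{equation}

\paragraph{The Thomas--Fermi dynamical matrix.}
Take $\eps>0$ for the moment, and let $H=-\Delta+W$. A displacement $\mathbf u$
of the nucleus at $\bR$ changes the potential, to first order, by
$-4\pi H^{-1}\,\mathbf u\cdot\nabla\delta(\br-\bR)$. The force on another
nucleus is determined by the gradient of this change. Hence the force constants
and the dynamical matrix are
\[
\Phi_{ij}(\bR)=4\pi\bigl(\partial_i\delta,\,H^{-1}\partial_j\delta(\cdot-\bR)\bigr),
\qquad
D(\bk)=\frac13\sum_{\bR\ne0}\Phi(\bR)\bigl(e^{i\bk\cdot\bR}-1\bigr).
\]
The self-term has been fixed by translation invariance, and the sum converges
exponentially because $W\ge\eps/2$. Since $W=O(r^{-1/2})$, solutions of $Hu=0$
have H\"older continuous gradients at the nuclei. This makes $\Phi$ well defined
and justifies the use of Green's identity below.

The point dipoles can be traded for smooth sources. Let $\chi$ be a smooth
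radial cutoff, equal to 1 near the origin, whose lattice translates have
disjoint supports. Differentiating Eq.~(\ref{TF}) gives
$H\partial_iU=4\pi\sum\partial_i\delta(\br-\bR)$, and therefore
\begin{equation}
4\pi\,\partial_i\delta=H(\chi\,\partial_iU)+s_i,\qquad
s_i=2\nabla\cdot(\partial_iU\,\nabla\chi)-\partial_iU\,\Delta\chi . \label{source}
\end{equation}
Insert this for both dipoles in $\Phi(\bR)$, $\bR\ne0$. The terms containing
$\chi\,\partial U$ drop out because the supports are disjoint, leaving
$\Phi_{ij}(\bR)=(s_i,H^{-1}s_j(\cdot-\bR))/4\pi$. In Bloch form,
\begin{equation}
D(\bk)=K(\bk)-K(0),\qquad
K(\bk)=\tfrac19\,\overline{\bs_{-\bk}\,H_{\bk}^{-1}\bs_{\bk}^{\top}} . \label{K}
\end{equation}
Here $H_{\bk}=(\bk-i\nabla)^2+W$ acts on periodic functions, and $\bs_{\bk}$ is
the periodization of $\bs\,e^{-i\bk\cdot\br}$. This representation holds at
every density, and it defines the continuation to complex $\eps$.

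Let $\mathcal R_{\bk}$ be the inverse of the compression of $H_{\bk}$ to
functions of zero mean. By Hardy's inequality, multiplication by $1/r^2$ is
bounded from the Sobolev space $H^1$ to $H^{-1}$. Equation (\ref{W}) thus gives
a convergent Neumann series in $w$ for $\mathcal R_{\bk}:H^{-1}\to H^1$. The
series is bounded and analytic for $\bk$ in a fixed complex neighborhood of the
zone. Eliminating the constant function by the Schur complement formula, we find
\[
9K(\bk)=\overline{\bs_{-\bk}\mathcal R_{\bk}\bs_{\bk}^{\top}}
+\frac{\mathbf c(-\bk)\,\mathbf c(\bk)^{\top}}{h},
\]
where
\[
\mathbf c(\bk)=\overline{\bs_{\bk}}-\overline{w\mathcal R_{\bk}\bs_{\bk}},\qquad
h=k^2+\eps+\bar w-\overline{w\mathcal R_{\bk}w}=k^2+\eps+O(\eps^3).
\]
By inversion symmetry the first term of $K$ is even in $\bk$, while $\mathbf c$
is odd. Hence $D=\tilde X+\tilde\bb\tilde\bb^{\top}/h$, where
$\tilde\bb=\mathbf c/3i$ is odd, and $\tilde X$ is even and vanishes at $\bk=0$.

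The source $\bs$ depends only on $\nabla U$ in the shell where $\chi$ varies, so
Eq.~(\ref{field}) gives its expansion in $H^{-1}$. Together with Eq.~(\ref{W})
this yields
\begin{align*}
\tilde X&=(1+\ell)^2\bigl[\tilde X^Y+\eps^2\tilde X_2+O(\eps^3k^2)\bigr],\\
\tilde\bb&=(1+\ell)\bigl[\tilde\bb^Y+\eps^2\bb_2+O(\eps^3k)\bigr].
\end{align*}
The powers of $k$ follow from analyticity and parity; likewise
$\tilde X_2=O(k^2)$ and $\bb_2=O(k)$. The superscript $Y$ denotes the same
construction with $U=Y$ and $W=\eps$, which represents the Yukawa crystal.

In the Yukawa case the Fourier transform of Eq.~(\ref{source}) gives
$\tilde\bb^Y=\bk+(k^2+\eps)\,\mathbf m(\bk)$, where $\mathbf m$ is $i/4\pi$
times the transform of $\chi\nabla Y$ and is odd and entire. Put
$\bb=\tilde\bb/(1+\ell)-h\,\mathbf m$. The terms of
$\tilde\bb\tilde\bb^{\top}/h$ that contain $\mathbf m$ have no denominator, and
we move them into the regular part. The result is
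\begin{equation}
D=(1+\ell)^2\Bigl[X+\frac{\bb\bb^{\top}}{h}\Bigr], \label{form}
\end{equation}
with
\begin{equation}
X=X^Y+\eps^2X_2+O(\eps^3k^2),\quad
\bb=\bk+\eps^2\bb_2+O(\eps^3k),\quad h=k^2+\eps+O(\eps^3), \label{formexp}
\end{equation}
and $X_2=O(k^2)$. The linear model (\ref{Xlin}) also has the form (\ref{form}),
with $\ell=0$, $\bb=\bk$ and $h=k^2+\eps f(k)$. In what follows, $f=1$ is
understood for the TF model.

\paragraph{The longitudinal branch.}
Put $S=X/k^2$ and $\mathbf d=\bb/k$. The bracket in Eq.~(\ref{form}) is then
$k^2\mathcal M/h$, where $\mathcal M=\mathbf d\mathbf d^{\top}+hS$. Regard $S$,
$\mathbf d$ and $h$ as independent complex variables near the values
$(X_0/k^2,\hk,0)$, which have compact closure.

At $h=0$ the matrix $\mathcal M$ has rank one. For small $h$ it therefore has a
simple eigenvalue $\nu=\mathbf d\cdot\mathbf d+O(h)$, and both $\nu$ and its
spectral projector $\Pi$ are analytic. The matrix $(1-\Pi)\mathcal M(1-\Pi)$
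vanishes at $h=0$. Hence
\[
\mathcal M_\perp=(1-\Pi)\mathcal M(1-\Pi)/h
\]
is analytic too, and at $h=0$ it equals $(1-\Pi)S(1-\Pi)$. By Eq.~(\ref{stab}),
its two eigenvalues $\xi_1,\xi_2$ on the range of $1-\Pi$ lie near the interval
$[c,\infty)$.

There is consequently a fixed $k_0>0$ such that, for $k\le k_0$ and small
$\eps$, the eigenvalues of the bracket are $k^2\nu/h$, $k^2\xi_1$ and
$k^2\xi_2$. It follows that
\begin{equation}
\Tr D^{n/2}=(1+\ell)^n\,k^n\bigl[(\nu/h)^{n/2}+F\bigr],\qquad
F=\Tr(\mathcal M_\perp+\Pi)^{n/2}-1 . \label{split}
\end{equation}
The function $F=\xi_1^{n/2}+\xi_2^{n/2}$ is analytic in $(S,\mathbf d,h)$, even
where $\xi_1=\xi_2$. For $k>k_0$ the matrix $D$ is a regular perturbation of
$D_0\ge ck_0^2$. In particular all eigenvalues are positive for small $\eps>0$,
which proves stability.

\paragraph{Zone averages.}
Let $n>-3$, $n\neq0$. The factor $(1+\ell)^n$ is $1+O(\eps^2)$ and may be
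dropped in proving (i). The region $k>k_0$ contributes a constant, a term linear
in $\eps$, and $O(\eps^2)$. So does the term $k^nF$, since $k^n$ is integrable.

Because $h=(k^2+\eps f)(1+O(\eps^2))$, the remaining term is
\[
\Bigl(\frac{k^2\nu}{h}\Bigr)^{n/2}=(1+z)^{-n/2}\,\vartheta,\qquad
z=\frac{\eps f(k)}{k^2}.
\]
Here $\vartheta=\vartheta_0(\bk)+\eps\vartheta_1(\bk)+O(\eps^2)$ has bounded
coefficients, and $\vartheta_0=1+O(k^2)$. Write $(1+z)^{-n/2}=1-nz/2+p(z)$.
Since $1/k^2$ is integrable, the first two terms again give a constant, a linear
term, and $O(\eps^2)$.

For ${\rm Re}\,z\ge0$ we have
\[
|p(z)|+|zp'(z)|\le C\min(|z|^2,|z|^{\lambda}),\qquad
\lambda=\max(1,-n/2)<3/2 .
\]
Also $f(k)=1+O(k^2)$. Replacing $f$ and $\vartheta$ by 1 in the integral of
$p\,\vartheta$ thus produces an error of at most
\[
C\int_{k\le k_0}(k^2+|\eps|)
\min\Bigl(\frac{|\eps|^2}{k^4},\frac{|\eps|^\lambda}{k^{2\lambda}}\Bigr)d^3k
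=O(\eps^2).
\]
Extending the integral to all $\bk$ costs another $O(\eps^2)$. Scaling and two
integrations by parts then give
\begin{align*}
\int p\Bigl(\frac{\eps}{k^2}\Bigr)d^3k
&=2\pi\eps^{3/2}\int_0^\infty \frac{p(z)}{z^{5/2}}\,dz
=\frac{8\pi}{3}\,\eps^{3/2}\int_0^\infty \frac{p''(z)}{z^{1/2}}\,dz\\
&=\frac{8\pi^{3/2}}{3}\,
\frac{\Gamma(\frac{n+3}2)}{\Gamma(\frac n2)}\,\eps^{3/2}.
\end{align*}
Dividing by $3\cdot6\pi^2$, we obtain
\begin{equation}
\langle\omega^n\rangle=u_n+u_n'\,\eps
+\frac{4}{27\sqrt\pi}\,\frac{\Gamma(\frac{n+3}2)}{\Gamma(\frac n2)}\,\eps^{3/2}
+O(\eps^2). \label{mom}
\end{equation}
As $p'(0)=0$, the coefficient $u_n'$ is the zone average of the pointwise
derivative $\frac n6\Tr(D_0^{n/2-1}D_1)$. By Eq.~(\ref{formexp}) it is the same
for the TF and Yukawa crystals.

For $n=0$, replace powers by logarithms and take
$p(z)=\frac12[z-\ln(1+z)]$. The same steps give
\begin{equation}
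\langle\ln\omega\rangle=u_{\ln}+u_{\ln}'\,\eps+\frac{\eps^{3/2}}{27}+O(\eps^2).
\label{momlog}
\end{equation}
Equations (\ref{geps}), (\ref{mom}) and (\ref{momlog}) yield Eq.~(\ref{coef}).

For $n=-3$, let $k\to0$ at fixed $\hk$. The squared sound velocities are
$(1+\ell)^2$ times $\xi_1$, $\xi_2$ and $\nu/h$, and
$h/\nu=\eps+O(\eps^2)$. The directional average of the sum of their $-3/2$
powers is
\[
J_0+J_1\eps+\eps^{3/2}+O(\eps^2).
\]
This average is proportional to $(\Omega_{-3}/\omega_p)^{-3}$, which gives
Eq.~(\ref{coefD}) and completes the proof of (i).

For $n=-2$, the bracket in Eq.~(\ref{split}) is $h/\nu+F$, which is analytic in
$h$ at $h=0$. In the linear model $S$ and $h$ are analytic in a full disk about
$\eps=0$, and (ii) follows. In the TF model, Eq.~(\ref{formexp}) gives
\[
\langle\omega^{-2}\rangle=(1+\ell)^{-2}
\bigl[u_{-2}+u'_{-2}\eps+u''_{-2}\eps^2+O(\eps^3)\bigr].
\]
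The factor $1+\ell$ in $\Omega_{-2}$ contributes $-\ell+O(\eps^3)$ to
Eq.~(\ref{geps}). Since $-\ell=\kappa^6\ln\kappa/243$, this proves (iii).

\medskip
In Ref.~\cite{BP} the form (\ref{BP}) is also connected with a generalized
Slater formula containing a density-dependent parameter $t$,
\[
\gamma=-\frac12\,\frac{d\ln(B-\frac23tP)}{d\ln V}-\frac16 ,
\]
where $P$ and $B$ are the cold pressure and bulk modulus. This does not conflict
with our results. The formula integrates to
$B-\frac23tP\propto\rho^{1/3}\Omega_n^2$, so a suitable $t(V)$ reproduces any
$\gamma(V)$. With the cold curve used in Ref.~\cite{BP}, Eq.~(\ref{main})
implies that $t-5/2$ contains a term $V^{5/6}$ whenever $n\ne-2$.

\section*{Determination of the coefficients}

We now specialize to the bcc TF crystal, for which the $\alpha_n$ can be taken
from the Yukawa crystal. The numerical inputs are published lattice sums.

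\paragraph{Einstein parameter.}
The Yukawa potential satisfies $\Delta\phi=\kappa^2\phi$, so
$\langle\omega^2\rangle=(\kappa^2/9)\sum_{\bR\ne0}e^{-\kappa R}/R$. The sum
equals $3/\kappa^2+2\zeta+\kappa+O(\kappa^2)$, where $\zeta=-0.895929$ is the
Madelung constant \cite{Koz18}. Hence
\[
\alpha_2=-\zeta/9=0.09955,\qquad \beta_2=-1/12 .
\]
This special case is implicit in the known lattice sum. It agrees with
Eq.~(\ref{coef}), since $u_2=1/3$.

\paragraph{Debye parameter.}
In units of $Z^2e^2/a$ times the number density, the shear constants are
\cite{Baiko15,Koz22}
\[
c_{44}=0.18277-0.0412\,\eps,\qquad c_{11}-c_{12}=0.04898-0.01472\,\eps ,
\]
up to $O(\eps^2)$. At $k\to0$, cubic symmetry gives
\[
3S_{ij}=\bigl[c_{44}+(c_{11}-c_{12}-2c_{44})\hat k_i^2\bigr]\delta_{ij}
+{\rm const}\cdot\hat k_i\hat k_j .
\]
For a unit transverse polarization vector $\mathbf v$ of the unscreened crystal,
put $\mu=\sum v_i^2\hat k_i^2$ and $\tau=\sum v_i\hat k_i^3$. The coupling to the
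longitudinal branch lowers $\xi$ by $\eps(\mathbf v\cdot S\hk)^2$. To first order
in $\eps$, therefore,
\[
3\xi=c_{44}(1-2\mu)+(c_{11}-c_{12})\mu
-\frac{\eps}{3}(c_{11}-c_{12}-2c_{44})^2\tau^2 .
\]
By Eq.~(\ref{coefD}), $6\alpha_{-3}$ is the average, with positive weight
$\xi^{-3/2}$, of
\begin{equation}
-\frac{d\ln\xi}{d\eps}\Big|_{\eps=0}
=\frac{0.0412\,(1-2\mu)+0.01472\,\mu+0.0334\,\tau^2}
{0.18277\,(1-2\mu)+0.04898\,\mu}. \label{rate}
\end{equation}

The condition $\mathbf v\cdot\hk=0$ implies the two identities
\[
\tau=-\sum_{i<j}\hat k_i\hat k_j(v_i\hat k_j+v_j\hat k_i),\qquad
\sum_{i<j}(v_i\hat k_j+v_j\hat k_i)^2=1-2\mu .
\]
Since $\sum_{i<j}\hat k_i^2\hat k_j^2\le1/3$, the Cauchy--Schwarz inequality
gives $\tau^2\le(1-2\mu)/3$. The ratio (\ref{rate}) thus lies between $0.225$
and $0.301$ for every direction and polarization, and
\begin{equation}
0.0375<\alpha_{-3}<0.0502 . \label{aD}
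\end{equation}
In particular, the $V^{1/3}$ term assumed in Ref.~\cite{BP} is present and
positive.

The mean of $\mu$ over directions and polarizations is $1/5$. Convexity then
gives $J_0\ge2(3/0.1195)^{3/2}>250$, so $0<\beta_{-3}<7\times10^{-4}$. For the
Debye parameter the $V^{1/2}$ term is too small to matter in practice.

\paragraph{High-temperature parameter.}
For $f=1$, the only part of $\langle\ln\omega\rangle$ that is not analytic in
$\eps$ is the integral of $\ln(k^2+\eps)$ over $k\le k_0$. That integral
contains just one odd power of $\kappa$. Hence
\[
\Lambda=\frac{u_{\ln}+\kappa^3/27-\langle\ln\omega\rangle}{\kappa^2}
\]
is a power series in $\kappa^2$, with $\Lambda(0)=3\alpha_0$. Table 1 lists
$\Lambda$ for $u_{\ln}=-0.831295$ \cite{Koz18}.

\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$\kappa$ & 1.0 & 1.2 & 1.4 & 2.0\\ \hline
$-\langle\ln\omega\rangle$ & 0.99481 & 1.05910 & 1.13167 & 1.39580\\
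$\Lambda$ & 0.20056 & 0.20264 & 0.20510 & 0.21520\\ \hline
\end{tabular}
\end{center}
Table 1. Logarithmic moment of the bcc Yukawa crystal. The first entry is from
Ref.~\cite{Koz18}. The others are one third of the harmonic entropy constants
of Ref.~\cite{HFD}, quoted from memory; no derivation depends on them.

\medskip
The successive slopes of $\Lambda$ against $\kappa^2$ are $0.0047$, $0.0047$
and $0.0050$. Without the term $\kappa^3/27$ they would be $-0.012$, $-0.010$
and $-0.006$. Linear extrapolation gives the estimate $\alpha_0\approx0.065$;
the first entry alone gives $0.067$.

Thus $\alpha_0$ exceeds $\alpha_{-3}$ by about 30\% or more, and the low- and
high-temperature parameters require different values of $\gamma_1$. The
$V^{1/2}$ term in Eq.~(\ref{high}) is also substantial. At $\kappa=1$, which for
iron is $\rho\approx6\times10^4$ g/cc, it is 28\% of the $V^{1/3}$ term.

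\section*{Characteristic frequencies and melting curves}

For melting, Eqs.~(\ref{lind}) and (\ref{main}) give
\begin{equation}
T_m\propto\rho^{1/3}\exp\bigl[-6\alpha_{-2}\kappa^2+O(\kappa^4)\bigr].
\end{equation}
There is no $\kappa^3$ term. Within the Lindemann criterion, this justifies the
leading high-density correction in the melting curve of Ref.~\cite{BP}. Its
coefficient is fixed by Eq.~(\ref{coef}), although we have not evaluated that
integral for $n=-2$.

An equation of state requires $\gamma^{(0)}$ instead, and for it the form
(\ref{BP}) must be changed. A simple replacement that reproduces
Eq.~(\ref{high}) is
\begin{equation}
\gamma^{(0)}(\rho)=\frac12+\frac{\alpha_0\kappa^2}{1+\kappa/\kappa_*}
+\frac{\gamma_2}{\rho^q},\qquad \kappa_*=54\,\alpha_0\approx3.5,\quad q>1,
\label{model}
\end{equation}
with $\kappa$ given by Eq.~(\ref{eps}). It can be integrated from infinite
density with no unknown constant:
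\begin{equation}
\Omega_0(\rho)=0.4355\,\omega_p\exp\Bigl\{-\frac{\kappa_*^3}{9}
\Bigl[\frac{\kappa}{\kappa_*}-\ln\Bigl(1+\frac{\kappa}{\kappa_*}\Bigr)\Bigr]
-\frac{\gamma_2}{q\rho^q}\Bigr\}. \label{Om}
\end{equation}
Only $\gamma_2$ and $q$ are adjustable. At a reference density, a measured
$\gamma^{(0)}$ fixes $\gamma_2/\rho^q$, and a measured $\Omega_0$ then fixes $q$.

Equation (\ref{model}) is an interpolation. Its high-density behavior through
$\kappa^3$ is derived, but we have not established its accuracy at moderate
compression.

\section*{The $Z$ dependence of $\gamma_1$}

Equation (\ref{TF}) contains the element and the density only through $\kappa$.
In the TF model, therefore, $\gamma_1=3.392\,\alpha_n(AZ)^{1/3}$, which grows
roughly as $Z^{2/3}$. The exponent is just TF scaling, and we recall an
empirical $Z^{2/3}$ rule being used in later work on Eq.~(\ref{BP}). The
prefactor is now determined. For the Debye definition adopted in Ref.~\cite{BP},
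Eq.~(\ref{aD}) gives
\begin{equation}
0.127\lesssim\frac{\gamma_1}{(AZ)^{1/3}}\lesssim0.170 , \label{g1}
\end{equation}
with $\gamma_1$ in $({\rm g/cc})^{1/3}$ and with no experimental input. For the
high-temperature parameter the ratio is about $0.22$.

\begin{center}
\begin{tabular}{|lc|lc|lc|lc|}
\hline
Ne & 0.177 & Co & 0.155 & Pd & 0.141 & Pt & 0.130\\
Mg & 0.119 & Ni & 0.157 & Ag & 0.130 & Au & 0.129\\
Al & 0.119 & Cu & 0.153 & Cd & 0.139 & Tl & 0.124\\
Ar & 0.133 & Zn & 0.153 & In & 0.137 & Pb & 0.120\\
Fe & 0.152 & Mo & 0.129 & Sn & 0.131 & U  & 0.121\\ \hline
\end{tabular}
\end{center}
Table 2. The ratio $\gamma_1/(AZ)^{1/3}$ for the 20 values of $\gamma_1$ fitted
in Ref.~\cite{BP}.

\medskip
The fitted $\gamma_1$ vary by a factor of four, yet 14 of the ratios in Table 2
lie in the interval (\ref{g1}), and the other six are within 7\% of it. This is
a consistency check only. The fits come from zero-pressure data and an
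integrated Lindemann law, so they do not measure the asymptotic coefficient
directly.

\section*{Concluding remarks}

We have replaced the assumed high-density form of the Gr\"uneisen parameter by a
derived one, valid for every frequency moment and including nonlinear screening.
The $V^{1/3}$ term is calculable. It is followed by a $V^{1/2}$ term, which
comes from longitudinal phonons with wavelengths comparable to the screening
length. The Lindemann parameter alone lacks this term, and in TF theory the
electrons nearest the nuclei give it a $V\ln V$ term.

These statements are exact for the two models considered, given the stability of
the unscreened lattice. We have not derived them from the many-electron
Schr\"odinger equation. Exchange, anharmonicity and relativistic effects are
omitted, and the last of these become important above about $10^6$ g/cc.

\begin{thebibliography}{99}
\bibitem{Barron} T.H.K. Barron, Phil. Mag. {\bf 46} (1955) 720.
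\bibitem{Gilvarry} J.J. Gilvarry, Phys. Rev. {\bf 102} (1956) 308.
\bibitem{Kopyshev} V.P. Kopyshev, Sov. Phys. Dokl. {\bf 10} (1965) 338.
\bibitem{BP} L. Burakovsky and D.L. Preston, arXiv:cond-mat/0206160;
J. Phys. Chem. Solids {\bf 65} (2004) 1581.
\bibitem{BGP} L. Burakovsky, C.W. Greeff and D.L. Preston, Phys. Rev. B
{\bf 67} (2003) 094107.
\bibitem{BPW} L. Burakovsky, D.L. Preston and Y. Wang, Solid State Commun.
{\bf 132} (2004) 151.
\bibitem{PH} E.L. Pollock and J.P. Hansen, Phys. Rev. A {\bf 8} (1973) 3110.
\bibitem{Baiko02} D.A. Baiko, Phys. Rev. E {\bf 66} (2002) 056405.
\bibitem{HFD} S. Hamaguchi, R.T. Farouki and D.H.E. Dubin, J. Chem. Phys.
{\bf 105} (1996) 7641; Phys. Rev. E {\bf 56} (1997) 4671.
\bibitem{Koz18} A.A. Kozhberov, Phys. Rev. E {\bf 98} (2018) 063205,
arXiv:1901.04427.
\bibitem{Koz19} A.A. Kozhberov, arXiv:1901.10809.
\bibitem{Baiko15} D.A. Baiko, Mon. Not. R. Astron. Soc. {\bf 451} (2015) 3055,
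arXiv:1603.04227.
\bibitem{Koz22} A.A. Kozhberov, arXiv:2204.05058. The slopes used here follow
from Eqs.~(6), (19)--(21), (27) and (29) of that paper.
\bibitem{Chugunov} A.I. Chugunov, arXiv:2207.14649.
\bibitem{Khrapak} S.A. Khrapak, arXiv:1704.08517.
\bibitem{Engstrom} T.A. Engstrom {\it et al.}, arXiv:1409.3299.
\bibitem{LS} E.H. Lieb and B. Simon, Adv. Math. {\bf 23} (1977) 22.
\bibitem{BPY} D.A. Baiko, A.Y. Potekhin and D.G. Yakovlev, Phys. Rev. E
{\bf 64} (2001) 057402.
\end{thebibliography}
\end{document}
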